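\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{rk}[pro]{Remark}
\newtheorem{ex}[pro]{Example}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\thick}{\overline{\Delta}_{\mathcal{T}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Kb}{\mathbf{K}^b(\mathrm{proj}\,\Lambda)}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
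\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title[Precovering subcategories and co-$t$-structures]{Precovering subcategories and co-$t$-structures beyond the Krull-Schmidt case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendoza, S\'aenz, Santiago and Souto Salorio matched precovering cosuspended subcategories with co-$t$-structures in Hom-finite Krull-Schmidt triangulated categories. We extend their correspondence to every Hom-finite triangulated category over a commutative noetherian ring $R,$ with co-$t$-structures taken up to direct summands (see Theorem \ref{main}). The summands can be dispensed with in all idempotent complete such categories if and only if $R$ is a finite product of henselian local rings (see Theorem \ref{hensel}). In an arbitrary triangulated category, a precovering cosuspended subcategory still yields decomposition triangles on a dense subcategory, at the cost of one shift (see Theorem \ref{shift}), and this cost is optimal. We also extend the silting correspondence, by classifying the bounded co-$t$-structures up to summands in terms of silting ideals (see Theorem \ref{silt}). Finally, we show that the first correspondence fails in the derived category of a countable domain, by means of a precovering resolving class of modules which is not special precovering (see Theorem \ref{big}).
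\end{abstract}
\maketitle

\section{Introduction.}

Wakamatsu's lemma turns a minimal approximation by an extension closed class into a special one. It underlies the work of Auslander and Reiten \cite{AR} on cotilting modules, and its triangulated form is due to Iyama and Yoshino \cite[Proposition 2.3]{IY}. In \cite{MSSS}, Mendoza, S\'aenz, Santiago and Souto Salorio applied it to the co-$t$-structures of Bondarko \cite{Bo} and Pauksztello \cite{P}. They proved that, in a Hom-finite Krull-Schmidt triangulated category over an artinian ring, a cosuspended subcategory $\X=\add\,(\X)$ is precovering in the triangulated subcategory $\X^\wedge$ which it generates if and only if it is the left half of a co-$t$-structure on $\X^\wedge$ \cite[Theorem 3.11 (b)]{MSSS}. They also classified the bounded co-$t$-structures by silting classes \cite[Corollary 5.9]{MSSS}.

The Krull-Schmidt hypothesis supplies the minimal approximations. It already fails for perfect complexes over an integral group ring. For \emph{suspended} subcategories it is known to be unnecessary: by Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Proposition 3.11]{SS}, see also Neeman \cite{Ne}, it is enough that idempotents split. That argument does not apply to cosuspended subcategories.

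Recent progress has come from a question of Fu, Guil Asensio, Herzog and Torrecillas \cite[Question 29]{FGHT} on the completeness of cotorsion pairs. The answer is positive in the Krull-Schmidt case \cite{ZZ}. Counterexamples which are not idempotent complete were given in \cite{WWZ} and \cite{RW}. He and Zhang \cite{HZ} obtained an idempotent complete one from a co-$t$-structure, found by Bondarko and Sosnilo \cite{BS}, which does not extend to the idempotent completion. Their example is unbounded, as it must be, because co-$t$-structures bounded on one side always extend \cite{BS}. These results do not cover the case of an idempotent complete $\X^\wedge.$ Nor do they say what structure a precovering cosuspended subcategory does determine.

The aim of this paper is to settle both points. Let $\X=\add\,(\X)$ be a precovering cosuspended subcategory of a triangulated category $\T,$ and put $\Y:=\X^\perp[-1].$ We compare the following three conditions, the first of which says that $(\X,\Y)$ is a co-$t$-structure:
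$$\T=\X[-1]*\Y,\qquad\quad \T=\add\,(\X[-1]*\Y),\qquad\quad \T=\X*\Y.$$

The paper is organized as follows. Section 2 contains the notation and two elementary lemmas.

In Section 3, we make no assumption on $\T.$ We prove that $\X*\Y$ is a dense triangulated subcategory, and that the third condition holds whenever $\T=\X^\wedge$ or $\T$ has countable coproducts (see Theorem \ref{shift}). We also note that the first condition holds if idempotents split and all endomorphism rings are exchange rings.

In Section 4, we prove the main result: the second condition holds in every Hom-finite triangulated category over a commutative noetherian ring $R$ (see Theorem \ref{main}). It gives bijections between precovering cosuspended subcategories, preenveloping suspended subcategories and \emph{co-$t$-structures up to summands}. Idempotents need not split, and Hom-finiteness may be weakened to integrality of endomorphisms. Minimal approximations are replaced by a noetherian induction on $R.$

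In Section 5, we show that, in any triangulated category, the bounded co-$t$-structures up to summands correspond bijectively to generating \emph{silting ideals}. The co-$t$-structures correspond to the ideals generated by identity morphisms (see Theorem \ref{silt}).

In Section 6, we prove that the first condition holds in all idempotent complete Hom-finite $R$-linear triangulated categories exactly when $R$ is a finite product of henselian local rings (see Theorem \ref{hensel}). The counterexamples are bounded and live in categories of perfect complexes, for instance over $\mathbb{Z}A_5.$

In Section 7, we show that the second condition can fail in the derived category of a ring (see Theorem \ref{big}). Thus Theorem \ref{main} needs some finiteness hypothesis.

Several ideas are borrowed. Ghost morphisms are used as in \cite{Ch}. The factorization in Lemma \ref{ghost} is the familiar first step in the suspended case \cite{Ne,SS}. The use of the objects $C\oplus C[1]$ follows \cite{Th} and \cite[Lemma 1.1.1]{BS}. Idempotent ideals serve as substitutes for generating objects in \cite{Kr}, and as a source of counterexamples in \cite{Ke} and \cite{AH}. The modules of Section 7 come from almost ring theory \cite{GR}.

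\section{Preliminaries}

We fix a triangulated category $\T$ with suspension $[1],$ and follow the conventions of \cite{MSSS}. Subcategories are full, additive and closed under isomorphisms, and triangles are distinguished. For classes $\X,\Y$ of objects, $\X*\Y$ consists of the objects $C$ in a triangle $X\to C\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y.$ This operation is associative. We write $\X^\perp$ and ${}^\perp\X$ for the $\Hom$-orthogonals of $\X,$ $\add\,(\X)$ for its closure under finite sums and summands, and $\thick(\X)$ for the thick subcategory which it generates.

A subcategory $\X$ closed under extensions is {\bf cosuspended} if $\X[-1]\subseteq\X.$ In this case $\X^\wedge:=\cup_{n\geq0}\,\X[n]$ is the triangulated subcategory generated by $\X,$ and it is thick if $\X=\add\,(\X)$ \cite[Theorem 2.5]{MSSS}. Dually, we have {\bf suspended} subcategories $\Y$ and $\Y^\vee:=\cup_{n\geq0}\,\Y[-n].$

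An {\bf $\X$-precover} of $C$ is a morphism $X\to C,$ with $X\in\X,$ through which all morphisms from $\X$ to $C$ factor. The class $\X$ is {\bf precovering} if every object has one, and {\bf preenveloping} is the dual notion. A morphism $\varphi$ is an {\bf $\X$-ghost} if $\Hom_\T(X,\varphi)=0$ for all $X\in\X.$ The $\X$-ghosts form an ideal of $\T.$

A class $\omega$ is a {\bf weak-cogenerator} in $\X$ if $\omega\subseteq\X\subseteq\X[-1]*\omega.$ We write $\id_\X(\omega)\leq n$ if $\Hom_\T(\X,\omega[i])=0$ for all $i>n.$ The class $\omega$ is {\bf silting} if $\id_\omega(\omega)=0.$

\begin{defi}\label{cot}\cite{Bo,P} A {\bf co-$t$-structure} on $\T$ is a pair $(\A,\B)$ of subcategories, both closed under direct summands, such that
\begin{itemize}
\item[(a)] $\A[-1]\subseteq\A,$ $\B[1]\subseteq\B$ and $\Hom_\T(\A[-1],\B)=0;$
\item[(b)] $\T=\A[-1]*\B.$
\end{itemize}
It is {\bf bounded} if $\A^\wedge=\T=\B^\vee.$
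\end{defi}

We shall use the following known facts.

\begin{teo}\label{known}\cite[Proposition 3.4, Corollary 5.9]{MSSS}
\begin{itemize}
\item[(a)] If $(\A,\B)$ is a co-$t$-structure and $\omega:=\A\cap\B,$ then $\A\subseteq\A[-1]*\omega$ and $\B\subseteq\omega*\B[1].$
\item[(b)] If $\omega=\add\,(\omega)$ is silting and $\thick(\omega)=\T,$ then the smallest cosuspended and the smallest suspended subcategories containing $\omega$ form a bounded co-$t$-structure on $\T.$
\end{itemize}
\end{teo}

\begin{lem}\label{star} Let $\U$ and $\V$ be subcategories of $\T.$
\begin{itemize}
\item[(a)] If $\U$ and $\V$ are closed under extensions and $\Hom_\T(\U,\V[1])=0,$ then $\U*\V$ and $\add\,(\U*\V)$ are closed under extensions.
\item[(b)] Let $U\xrightarrow{f}C\xrightarrow{g}Z\xrightarrow{h}U[1]$ be a triangle with $U\in\U.$ If $g$ factors through an object of $\V,$ then $C\in\add\,(\U*\V).$
\item[(c)] If $C\in\add\,(\U*\V),$ then every $\U$-ghost starting at $C$ factors through an object of $\V.$
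\end{itemize}
\end{lem}
\begin{proof} (a) The triangles defining $\V*\U$ split. Hence $\V*\U\subseteq\U*\V,$ and so $\U*\V*\U*\V\subseteq\U*\V.$ By adding split triangles, we see that an extension of summands of two objects is a summand of an extension of these objects.

(b) Write $g=ba$ with $a:C\to V$ and $V\in\V.$ Take a triangle $U\xrightarrow{f'}E\xrightarrow{a'}V\xrightarrow{hb}U[1].$ There is $p:E\to C$ with $pf'=f$ and $gp=ba'.$ Since $hba=0,$ we have $a=a's$ for some $s:C\to E.$ Then $g(1-ps)=0,$ so $1-ps=ft$ for some $t.$ Thus $p(s+f't)=1_C.$

(c) Let $U\to E\to V\to U[1]$ be a triangle with $U\in\U,$ $V\in\V,$ and let $p:E\to C$ be a retraction. If $\varphi$ is a $\U$-ghost, then $\varphi p$ vanishes on $U.$ Hence $\varphi p,$ and therefore $\varphi,$ factors through $V.$
\end{proof}

For an endomorphism $w$ of an object $N,$ we fix a triangle
\begin{equation}\label{Zw}
N\xrightarrow{1-w}N\xrightarrow{\ q\ }Z_w\xrightarrow{\ p\ }N[1].
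\end{equation}
Note that $qw=q$ and $w[1]p=p.$ Moreover, a morphism $b$ with $bw=b$ factors through $Z_w,$ and a morphism $a$ with $wa=a$ factors through $Z_w[-1].$

\begin{lem}\label{cone} If $\X$ is cosuspended and $w:N\to N$ is an $\X$-ghost, then $Z_w\in\X^\perp.$
\end{lem}
\begin{proof} Let $X\in\X.$ Since also $X[-1]\in\X,$ the morphism $1-w$ induces the identity on both $\Hom_\T(X,N)$ and $\Hom_\T(X,N[1]).$ Now apply $\Hom_\T(X,-)$ to (\ref{Zw}).
\end{proof}

\section{Precovering subcategories of arbitrary triangulated categories}

In this section, we see how much of a co-$t$-structure can be built from precovers alone. The starting point is the following lemma.

\begin{lem}\label{ghost} Let $\X$ be a precovering subcategory closed under extensions. Let $X_C\xrightarrow{f}C\xrightarrow{g}Z\to X_C[1]$ be a triangle in which $f$ is an $\X$-precover. Then, the following statements hold.
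\begin{itemize}
\item[(a)] $g$ is an $\X$-ghost, and every $\X$-ghost starting at $C$ factors through $g.$
\item[(b)] There is an $\X$-ghost $v:Z\to Z$ such that $vg=g.$
\end{itemize}
In particular, the ideal of $\X$-ghosts is idempotent.
\end{lem}
\begin{proof} (a) Every morphism from $\X$ to $C$ factors through $f,$ and every $\X$-ghost starting at $C$ vanishes on $f.$

(b) Let $X_Z\to Z\xrightarrow{g'}Z'\to X_Z[1]$ be the triangle on an $\X$-precover of $Z.$ By the octahedral axiom, the cocone of $g'g$ lies in $X_C*X_Z\subseteq\X.$ Since $g$ is a ghost, it vanishes on this cocone. Hence $g=rg'g$ for some $r,$ and we take $v:=rg'.$
\end{proof}

\begin{teo}\label{shift} Let $\X$ be a precovering cosuspended subcategory of $\T,$ and let $\Y:=\X^\perp[-1].$ Then, the following statements hold.
\begin{itemize}
\item[(a)] $\X*\Y$ is a triangulated subcategory of $\T,$ and it contains $C\oplus C[1]$ for every $C\in\T.$
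\item[(b)] $\T=\X*\Y,$ provided that $\T=\X^\wedge,$ or that $\T$ has countable coproducts or countable products.
\item[(c)] $\omega:=\X\cap\Y[-1]$ is a weak-cogenerator in $\X,$ and $\id_\X(\omega)\leq1.$
\end{itemize}
\end{teo}
\begin{proof} (a) Let $C\in\T,$ and take $g$ and $v$ as in \ref{ghost}. Since $(1-v)g=0,$ the pair $(0_C,1-v)$ is an endomorphism of the arrow $g.$ The $3\times3$ lemma \cite[Proposition 1.1.11]{BBD}, applied to this commutative square, gives an object $Q$ and triangles
$$C\oplus C[1]\to Z_v\to Q\to (C\oplus C[1])[1],\qquad X_C[1]\to X_C[1]\to Q\to X_C[2].$$
The second one shows that $Q\in\X[2],$ and $Z_v\in\X^\perp=\Y[1]$ by \ref{cone}. Thus $C\oplus C[1]\in\X[1]*\Y[1].$ As $C$ is arbitrary, $\mathcal{E}:=\X*\Y$ contains all the objects $C\oplus C[1].$

The subcategory $\Y$ is suspended, so $\mathcal{E}$ is closed under extensions by \ref{star} (a). Sums of trivial triangles show that
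$$C\in C[-2]*(C[-1]\oplus C)\qquad\text{and}\qquad C\in(C\oplus C[1])*C[2].$$
Hence $\mathcal{E}[2]=\mathcal{E}.$ Now $\X[1]=\X[-1][2]\subseteq\mathcal{E}$ and $\Y[1]\subseteq\mathcal{E},$ so that $\mathcal{E}[1]\subseteq\mathcal{E}.$ Finally, $\mathcal{E}[-1]=\mathcal{E}[1]\subseteq\mathcal{E}.$

(b) By (a), we have $\X^\wedge\subseteq\mathcal{E}.$ Suppose that the coproduct, or the product, $E$ of the objects $C[2n],$ $n\geq0,$ exists. Then $F:=E\oplus E[1]$ lies in $\mathcal{E}$ and $F\simeq C\oplus F[1].$ Thus $C$ is the cone of a morphism in $\mathcal{E}.$

(c) We have $\X\subseteq\mathcal{E}[-1]=\X[-1]*\Y[-1].$ So each $X\in\X$ lies in a triangle $X'[-1]\to X\to W\to X'$ with $X'\in\X$ and $W\in\Y[-1].$ It shows that $W\in\X.$ Finally, $\omega[i]\subseteq\X^\perp$ for $i\geq2.$
\end{proof}

If $\X$ is only assumed to be precovering in $\X^\wedge,$ as in \cite{MSSS}, then \ref{shift} applies to the category $\X^\wedge.$ An Auslander-Buchweitz context requires a weak-cogenerator with $\id_\X(\omega)=0.$ We shall see in \ref{order} that the bound in (c) cannot be lowered to $0.$

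We now give a case in which nothing is lost. A ring $A$ is an {\bf exchange ring} if, for each $v\in A,$ there is an idempotent $e\in Av$ with $1-e\in A(1-v).$ Semiperfect rings are exchange rings \cite{Ni}, so the next result contains the Krull-Schmidt case \cite[Proposition 2.3]{IY}.

\begin{pro}\label{exch} Let $\T$ be idempotent complete, and suppose that all its endomorphism rings are exchange rings. If $\X=\add\,(\X)$ is precovering and closed under extensions, then $\T=\X*\X^\perp.$
\end{pro}
\begin{proof} Let $C\in\T,$ and take $g:C\to Z$ and $v$ as in \ref{ghost}. An idempotent $e$ as in the definition is a ghost, and $(1-e)g=0.$ Write $Z=Y\oplus Z',$ where $Y$ is the image of $e.$ Then $Y\in\X^\perp,$ and $g$ has a single component $g':C\to Y.$ The cocone of $g'$ is a summand of $X_C,$ so it belongs to $\X.$
\end{proof}

\section{Co-$t$-structures up to summands}

In this section, we extend \cite[Theorem 3.11 (b)]{MSSS} to noetherian base rings. The appropriate structures are the following ones.

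\begin{defi} A pair $(\A,\B)$ of subcategories, both closed under direct summands, is a {\bf co-$t$-structure up to summands} on $\T$ if it satisfies \ref{cot} (a) and
$$\T=\add\,(\A[-1]*\B).$$
Boundedness is defined as in \ref{cot}.
\end{defi}

This notion is self-dual: $(\B,\A)$ is then such a pair on $\T^{op}.$ The examples of \cite{RW} and \cite{HZ} give pairs of this kind. The next result is close to \cite[Lemma 2.1]{HZ}.

\begin{pro}\label{basic} Let $(\A,\B)$ be a co-$t$-structure up to summands. Then, the following statements hold.
\begin{itemize}
\item[(a)] A morphism is an $\A[-1]$-ghost if and only if it factors through $\B.$
\item[(b)] $\B=\A^\perp[-1]$ and $\A={}^\perp\B[1].$
\item[(c)] $\A$ is cosuspended and precovering, and $\B$ is suspended and preenveloping.
\item[(d)] If $(\A',\B')$ is another such pair, with $\A'\subseteq\A$ and $\B'\subseteq\B,$ then the two pairs coincide.
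\end{itemize}
\end{pro}
\begin{proof} Item (a) follows from \ref{star} (c). Applied to identity morphisms, it gives the first equality in (b), and the second one is dual. Hence $\A$ and $\B$ are closed under extensions, and (d) holds. Let $A\to E\to B\to A[1]$ be a triangle with $A\in\A[-1]$ and $B\in\B,$ and let $E\to C$ be a retraction. Then $A\to E\to C$ is an $\A[-1]$-precover. So $\A[-1],$ and hence $\A,$ is precovering. The assertion on $\B$ is dual.
\end{proof}

Let $R$ be a commutative ring and let $\T$ be $R$-linear. We say that $\T$ is {\bf integral} over $R$ if each endomorphism in $\T$ is a root of a monic polynomial over $R.$ This is so if $\T$ is {\bf Hom-finite}, that is, if all its $\Hom$-modules are finitely generated over $R.$

In \ref{ghost}, the ghost $g$ is fixed by a ghost endomorphism of its \emph{target}. The main step is to factor each ghost through a morphism fixed by a ghost endomorphism of its \emph{source}. For the induction, we state this for functors.

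Let $\I$ be an ideal of $\T,$ and let $L:\T^{op}\to\mathrm{Mod}\,R$ be an $R$-linear functor. We write $y\varphi:=L(\varphi)(y).$ The elements $y\varphi$ with $\varphi\in\I$ form a subfunctor $L\I.$ We call $y\in L(Z)$ {\bf stable} if $y=yw$ for some endomorphism $w\in\I$ of $Z.$ The elements $y\varphi,$ with $y$ stable and $\varphi$ arbitrary, form a subfunctor $L^s.$ Passing to a direct sum of objects, we get the following criterion:
\begin{equation}\label{crit}
\text{if }\ y_i=\textstyle\sum_{j=1}^ny_j\varphi_{ji}\ \text{ for }1\leq i\leq n,\text{ with all }\varphi_{ji}\in\I,\text{ then all }y_i\text{ lie in }L^s.
\end{equation}

\begin{pro}\label{key} Let $\T$ be integral over a commutative noetherian ring $R.$ Let $\X$ be a precovering subcategory closed under extensions, and let $\I$ be the ideal of $\X$-ghosts. If $L=L\I,$ then $L=L^s.$
\end{pro}
\begin{proof} We begin with an observation.
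\smallskip

$(*)$ \emph{Let $L'\subseteq L^s$ be a subfunctor. If the class of $x$ lies in $(L/L')^s,$ then $x$ lies in $L^s.$}
\smallskip

Indeed, we have $x=y\varphi+x'$ and $y=yw+y',$ with $w\in\I$ and $x',y'$ in $L'.$ Write $y'=z\psi,$ where $z=zu$ and $u\in\I.$ The equations $y=yw+z(u\psi)$ and $z=zu$ show, by (\ref{crit}), that $y$ lies in $L^s.$ Hence so does $x.$

Suppose that the proposition is false. Choose an ideal $\fa$ of $R$ which is maximal among those annihilating some counterexample, and let $L$ be such a counterexample. Clearly $\fa\neq R.$ If $b,c\notin\fa$ and $bc\in\fa,$ then the proposition holds for $bL$ and $L/bL,$ which are annihilated by $\fa+Rc$ and $\fa+Rb.$ This contradicts $(*),$ so $\fa$ is prime.

Since $\I$ is idempotent, $(N\I)\I=N\I$ for every functor $N.$ Since $L=L\I,$ it follows from \ref{ghost} that each $x\in L(C)$ can be written as
$$x=yg,\qquad\text{with }\ y\in L(Z),\quad g=vg\quad\text{and}\quad g,v\in\I.$$

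\emph{Step 1. For each $x\in L(C),$ there is $c\notin\fa$ with $cx\in L^s(C).$} Let $\sum_ic_iv^i=0$ be a monic equation for $v,$ and let $n$ be the least index with $c_n\notin\fa.$ Put
$$c:=c_n,\qquad z:=yv^n,\qquad u:=-\textstyle\sum_{i>n}c_iv^{i-n}\in\I.$$
Then $x=zg$ and $cz=zu.$ Let $N$ be the subfunctor generated by $z,$ so that $cN\subseteq N\I.$ The functor $N\I/c^2N$ is annihilated by $\fa+Rc^2,$ which is strictly larger than $\fa.$ Hence the proposition holds for it. Applying this to the class of $cz,$ we find an element $z'$ of $N\I$ and morphisms $\varphi,\alpha,\beta$ and $w\in\I$ such that
$$cz=z'\varphi+c^2z\alpha,\qquad z'=z'w+c^2z\beta.$$
But $c^2z=(cz)u.$ Substituting the second equation into the first, we obtain
$$cz=z'(w\varphi)+(cz)\,u(\beta\varphi+\alpha),\qquad z'=z'w+(cz)\,u\beta.$$
By (\ref{crit}), $cz$ lies in $L^s,$ and so does $cx=(cz)g.$

\emph{Step 2.} Let again $x=yg.$ By Step 1, applied to $y,$ there is $c\notin\fa$ with $cy\in L^s(Z).$ Let $N$ now be the subfunctor generated by $y,$ and let $M$ be the image of $N\I$ in $L/L^s.$ Then $M=M\I,$ and $M$ is annihilated by $\fa+Rc.$ Thus $M=M^s.$ Since $M$ contains the class of $x,$ it follows from $(*)$ that $x\in L^s(C).$ Therefore $L=L^s,$ a contradiction.
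\end{proof}

We can now prove our main result.

\begin{teo}\label{main} Let $\T$ be a triangulated category which is Hom-finite, or merely integral, over a commutative noetherian ring $R.$ Then, the assignments $(\X,\Y)\mapsto\X$ and $(\X,\Y)\mapsto\Y$ are bijections from the first of the following classes onto the other two:
\begin{itemize}
\item[(a)] co-$t$-structures up to summands $(\X,\Y)$ on $\T;$
\item[(b)] precovering cosuspended subcategories $\X=\add\,(\X)$ of $\T;$
\item[(c)] preenveloping suspended subcategories $\Y=\add\,(\Y)$ of $\T.$
\end{itemize}
The inverses are given by $\Y=\X^\perp[-1]$ and $\X={}^\perp\Y[1].$ Moreover, if $\T$ is idempotent complete and $R$ is a finite product of henselian local rings, then all the pairs in {\rm(a)} are co-$t$-structures.
\end{teo}
\begin{proof} By \ref{basic}, both assignments are well defined and injective. Let $\X$ be as in (b), and let $\I$ be the ideal of $\X$-ghosts. For $C\in\T,$ take $g:C\to Z$ as in \ref{ghost}. The functor $L:=\I(-,Z)$ satisfies $L=L\I,$ because $\I$ is idempotent. By \ref{key}, we have $g=y\varphi,$ where $y=yw$ for some ghost endomorphism $w.$ Thus $g$ factors through $Z_w,$ which lies in $\X^\perp$ by \ref{cone}. Now \ref{star} (b) gives $C\in\add\,(\X*\X^\perp).$ Shifting by $[-1],$ we conclude that $(\X,\X^\perp[-1])$ belongs to (a). The assertion about (c) follows by passing to $\T^{op}.$

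For the last statement, recall that a local ring is henselian if and only if each module-finite commutative algebra over it is a finite product of local rings \cite[Tag 04GG]{St}. So, for an endomorphism $v$ in $\T,$ the ring $R[v]$ is a finite product of local rings. Let $e$ be the sum of the identities of those factors in which $v$ is invertible. Then $e\in R[v]v$ and $1-e\in R[v](1-v).$ Hence \ref{exch} applies.
\end{proof}

\begin{cor}\label{wedge} Let $\T$ be as in \ref{main}. A cosuspended subcategory $\X=\add\,(\X)$ is precovering in $\X^\wedge$ if and only if $(\X,\X^\perp[-1]\cap\X^\wedge)$ is a co-$t$-structure up to summands on $\X^\wedge.$
\end{cor}
\begin{proof} Apply \ref{main} to $\X^\wedge.$
\end{proof}

Artinian rings are finite products of henselian local rings, and Krull-Schmidt categories are idempotent complete. So \ref{main} and \ref{wedge} contain \cite[Theorem 3.11 (b)]{MSSS}. We do not know whether the noetherian hypothesis in \ref{main} can be removed while keeping integrality.

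\section{Silting ideals and bounded pairs}

In this section, $\T$ is again arbitrary. As we shall see in \ref{order}, a bounded co-$t$-structure up to summands may have $\X\cap\Y=0.$ We therefore replace this class of objects by an ideal of morphisms.

\begin{defi} An ideal $\Omega$ of $\T$ is {\bf silting} if the following conditions hold.
\begin{itemize}
\item[(S1)] $\psi[i]\varphi=0$ for all $\varphi,\psi\in\Omega$ and $i>0$ for which the composite is defined.
\item[(S2)] Each $\varphi\in\Omega$ has factorizations $\varphi=ba=b'a'$ such that $wa=a$ and $b'w'=b'$ for some endomorphisms $w,w'\in\Omega.$
\end{itemize}
Let $\ZZ$ be the class of the objects $Z_w,$ where $w$ runs through the endomorphisms in $\Omega,$ and put $\T_\Omega:=\thick(\ZZ).$ We denote by $\X_\Omega$ the smallest cosuspended subcategory closed under summands and containing $\ZZ[-1],$ and by $\Y_\Omega$ the smallest suspended subcategory closed under summands and containing $\ZZ.$
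\end{defi}

By (S2), we have $\Omega=\Omega^2,$ and each morphism in $\Omega$ factors through $\ZZ[-1]$ and also through $\ZZ.$ If $\omega=\add\,(\omega)$ is a silting class, then the morphisms factoring through $\omega$ form a silting ideal.

For subcategories $\X$ and $\Y,$ let $\Omega(\X,\Y)$ be the ideal formed by the composites $C\to X\to Y\to D$ with $X\in\X$ and $Y\in\Y.$

\begin{pro}\label{ideal} Let $\Omega$ be a silting ideal. Then $(\X_\Omega,\Y_\Omega)$ is a bounded co-$t$-structure up to summands on $\T_\Omega,$ and $\Omega=\Omega(\X_\Omega,\Y_\Omega).$
\end{pro}
\begin{proof} Write $\X:=\X_\Omega$ and $\Y:=\Y_\Omega.$ We use the notation of (\ref{Zw}). First, we assert that
\begin{equation}\label{van}
\psi\varphi=0\quad\text{for all }\varphi\in\Omega\text{ and all }\psi\text{ with target }Y[i],\text{ where }Y\in\Y\text{ and }i>0.
\end{equation}
The objects $Y$ with this property are closed under $[1]$ and under summands. They are closed under extensions since $\Omega=\Omega^2.$ So we may assume that $Y=Z_w\in\ZZ.$ Write $\varphi=\varphi_1\varphi_2$ with $\varphi_1,\varphi_2\in\Omega.$ By (S1), $p[i]\psi\varphi_1=w[i+1]p[i]\psi\varphi_1=0.$ Hence $\psi\varphi_1=q[i]\theta$ for some $\theta.$ By (S1) again, $\psi\varphi=q[i]w[i]\theta\varphi_2=0,$ proving (\ref{van}).

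Let $Z_w\in\ZZ,$ $Y\in\Y$ and $\psi:Z_w\to Y[i],$ with $i>0.$ By (\ref{van}), $\psi q=\psi qw=0.$ So, for some $\theta,$ we have
$$\psi=\theta p=\theta\,w[1]\,p.$$
For $i=2,$ this vanishes by (\ref{van}). Thus $\ZZ[-1]\subseteq{}^\perp\Y[1],$ and therefore $\Hom_\T(\X[-1],\Y)=0.$ For $i=1,$ it shows that every morphism from $\ZZ[-1]$ to $\Y$ lies in $\Omega.$

By \ref{star} (a), the class $\mathcal{E}:=\add\,(\X[-1]*\Y)$ is closed under extensions. It contains $\ZZ[i]$ for $i\geq0$ and for $i\leq-2.$ Let $Z_w\in\ZZ.$ The morphism $q[-1]=q[-1]w[-1]$ factors as $N[-1]\to U\xrightarrow{f}Z_w[-1],$ with $U\in\ZZ[-2]\subseteq\X[-1].$ The morphism $g$ from $Z_w[-1]$ to the cone of $f$ vanishes on $q[-1].$ So $g$ factors through $p[-1]=w\,p[-1],$ and hence through $\ZZ\subseteq\Y.$ By \ref{star} (b), $Z_w[-1]\in\mathcal{E}.$ Thus $\mathcal{E}$ contains all the shifts of $\ZZ,$ and so $\mathcal{E}=\T_\Omega.$ The pair is bounded, since $\X^\wedge$ and $\Y^\vee$ are thick and contain $\ZZ.$

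We have $\Omega=\Omega^2\subseteq\Omega(\X,\Y).$ For the converse, consider the objects $X\in\X$ such that every morphism from $X$ to $\Y$ lies in $\Omega.$ They include $\ZZ[-1]$ and $\X[-1],$ and they are closed under summands. It remains to see that they are closed under extensions. Let $X'\xrightarrow{j}X\to X''\to X'[1]$ be a triangle in which $X'$ and $X''$ are such objects, and let $\varphi:X\to Y\in\Y.$ Since $\varphi j\in\Omega^2,$ we can write $\varphi j=\beta\alpha,$ with $\alpha:X'\to Y'\in\ZZ$ and $\beta\in\Omega.$ As $\Hom_\T(X''[-1],Y')=0,$ we have $\alpha=\gamma j$ for some $\gamma.$ Then $\varphi-\beta\gamma$ factors through a morphism $X''\to Y,$ and so $\varphi\in\Omega.$
\end{proof}

\begin{teo}\label{silt} There is a bijective correspondence $(\X,\Y)\mapsto\Omega(\X,\Y),$ with inverse $\Omega\mapsto(\X_\Omega,\Y_\Omega),$ between bounded co-$t$-structures up to summands on $\T$ and silting ideals $\Omega$ with $\T_\Omega=\T.$ Moreover, $(\X,\Y)$ is a co-$t$-structure if and only if $\Omega(\X,\Y)$ is generated by identity morphisms.
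\end{teo}
\begin{proof} Let $(\X,\Y)$ be a bounded co-$t$-structure up to summands, and put $\Omega:=\Omega(\X,\Y).$ In view of \ref{ideal}, the first assertion will follow if we show that $\Omega$ is silting, that $\T_\Omega=\T,$ and that $(\X_\Omega,\Y_\Omega)=(\X,\Y).$

Condition (S1) holds since $\Hom_\T(\X,\Y[i])=0$ for $i>0.$ Let $X\in\X.$ By \ref{ghost}, applied to $\X[-1],$ there is a triangle
\begin{equation}\label{res}
X_1[-1]\to X\xrightarrow{g}Z\to X_1
\end{equation}
with $X_1\in\X,$ where $g=vg$ and both $g$ and $v$ are $\X[-1]$-ghosts. Here $Z\in\X,$ so $g,v\in\Omega$ by \ref{basic} (a). Every morphism from $X$ to $\Y$ factors through $g.$ This gives the first factorization in (S2), and the second one is dual.

Let $\mathcal{S}$ be a thick subcategory through which every morphism of $\Omega$ factors. We assert that $\mathcal{S}=\T.$ Indeed, in the Verdier quotient $\T/\mathcal{S},$ the first morphism of (\ref{res}) is a retraction. Iterating, we obtain morphisms $X_k[-k]\to X$ in $\T,$ with $X_k\in\X,$ which become retractions in $\T/\mathcal{S}.$ Since $X\in\Y^\vee,$ they vanish for large $k.$ Thus $X\in\mathcal{S},$ and $\T=\X^\wedge\subseteq\mathcal{S}.$ In particular, $\T_\Omega=\T.$

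An endomorphism $w\in\Omega$ is an $\X[-1]$-ghost, so $Z_w\in\Y$ by \ref{cone}. Dually, $Z_w[-1]\in\X.$ Hence $\X_\Omega\subseteq\X$ and $\Y_\Omega\subseteq\Y,$ and these are equalities by \ref{ideal} and \ref{basic} (d).

Finally, $\omega:=\X\cap\Y$ consists of the objects whose identity lies in $\Omega.$ If $(\X,\Y)$ is a co-$t$-structure, then every morphism of $\Omega$ factors through $\omega,$ by \ref{known} (a). Conversely, if every morphism of $\Omega$ factors through $\omega,$ then $\thick(\omega)=\T$ by the assertion above. The co-$t$-structure given by \ref{known} (b) then equals $(\X,\Y),$ by \ref{basic} (d).
\end{proof}

\begin{cor} Let $\T$ be integral over a commutative noetherian ring. Then $\Omega\mapsto\X_\Omega$ is a bijection between silting ideals with $\T_\Omega=\T$ and precovering cosuspended subcategories $\X=\add\,(\X)$ with $\X^\wedge=\T=(\X^\perp)^\vee.$
\end{cor}
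\begin{proof} Combine \ref{main} and \ref{silt}.
\end{proof}

\section{Co-$t$-structures on $\Kb$}

In this section, we show that the henselian hypothesis in \ref{main} is necessary. Throughout, $\Lambda$ is a module-finite algebra over a commutative noetherian ring $R,$ and $\mathrm{proj}\,\Lambda$ is the category of finitely generated projective right $\Lambda$-modules. The homotopy category $\Kb$ is idempotent complete and Hom-finite over $R.$ Brutal truncations are denoted by $\sigma^{\geq n}$ and $\sigma^{\leq n}.$

\begin{pro}\label{order} Let $I=I^2$ be a nonzero proper ideal of $\Lambda,$ with $\Lambda/I$ commutative. Suppose that $P/PI$ is a free $\Lambda/I$-module for each $P\in\mathrm{proj}\,\Lambda,$ and that its rank $r(P)$ has the following properties:
\begin{itemize}
\item[(i)] if $r(P)=0,$ then $P=0;$
\item[(ii)] if the cokernel of some map $P\to P'$ is annihilated by $I,$ then $r(P)\geq r(P').$
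\end{itemize}
In $\T:=\Kb,$ put
$$\Y:=\{C\;:\;H^i(C)=0\text{ for }i>0\text{ and }H^0(C)I=0\},\qquad\X:={}^\perp\Y[1].$$
Then $(\X,\Y)$ is a bounded co-$t$-structure up to summands, $\X\cap\Y=0,$ and $(\X,\Y)$ is not a co-$t$-structure. In particular, $\X$ is precovering, but it has no weak-cogenerator $\omega$ with $\id_\X(\omega)=0.$
\end{pro}
\begin{proof} Since $I=I^2,$ the subcategory $\Y=\add\,(\Y)$ is suspended. Let $C\in\T.$ Every morphism from $C$ to $\Y$ factors through $C':=\sigma^{\leq0}C.$ Choose $\Lambda^n\to C'$ whose image in $H^0(C')$ is $H^0(C')I.$ Its cone lies in $\Y,$ and every morphism from $C'$ to $\Y$ factors through this cone. Thus $\Y$ is preenveloping. By \ref{main}, $(\X,\Y)$ is a co-$t$-structure up to summands. It is bounded since $\Lambda\in\X$ and $\Lambda[1]\in\Y.$

Let $W\in\X\cap\Y.$ We may assume that $W$ is concentrated in degrees $\leq0.$ Since $\sigma^{\leq-2}W\in\Y[1],$ the object $W$ is a summand of $\sigma^{\geq-1}W.$ So we may assume that $W$ is a two-term complex $d:W^{-1}\to W^0.$ Let $Y\in\Y$ be the cone of a map $\Lambda^n\to\Lambda$ with image $I.$ The equality $\Hom_\T(W,Y[1])=0$ says that $\Hom_\Lambda(d,\Lambda/I)$ is surjective. Hence
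$$\overline{d}:W^{-1}/W^{-1}I\to W^0/W^0I$$
is a split monomorphism. The cokernel of $d$ is annihilated by $I,$ so it equals the cokernel of $\overline{d},$ and $r(W^{-1})\geq r(W^0)$ by (ii). Therefore $\overline{d}$ is bijective and $d$ is surjective. The kernel $P$ of $d$ is projective with $r(P)=0.$ By (i), $W=0.$

If $(\X,\Y)$ were a co-$t$-structure, then \ref{known} (a) would give $\Y=\Y[1].$ This is false, since $\Lambda[1]\in\Y$ and $\Lambda\notin\Y.$ Likewise, a weak-cogenerator $\omega$ with $\id_\X(\omega)=0$ would lie in $\X\cap\Y=0.$ This would force $\X=\X[-1],$ and again $\Y=\Y[1].$
\end{proof}

Condition (ii) holds if there is a left $\Lambda$-module $V=IV,$ nonzero and finite dimensional over a field acting by $\Lambda$-endomorphisms, such that
\begin{equation}\label{dim}
\dim(P\otimes_\Lambda V)=r(P)\dim V\quad\text{for all }P\in\mathrm{proj}\,\Lambda.
\end{equation}
Indeed, $M\otimes_\Lambda V=0$ whenever $MI=0.$

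\begin{ex} Let $G$ be a nontrivial finite perfect group, such as $A_5.$ The augmentation ideal $I$ of $\Lambda:=\mathbb{Z}G$ is idempotent, because $I/I^2\simeq G/[G,G].$ By Swan's theorem \cite{Sw}, $P\otimes\mathbb{Q}$ is a free $\mathbb{Q}G$-module for every $P\in\mathrm{proj}\,\Lambda,$ necessarily of rank $r(P).$ This gives (i), and it gives (\ref{dim}) for any nontrivial simple $\mathbb{Q}G$-module $V.$ So \ref{order} applies.
\end{ex}

\begin{teo}\label{hensel} For a commutative noetherian ring $R,$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $R$ is a finite product of henselian local rings.
\item[(b)] In every idempotent complete triangulated category $\T$ which is Hom-finite over $R,$ each cosuspended subcategory $\X=\add\,(\X),$ precovering in $\X^\wedge,$ is the left half of a co-$t$-structure on $\X^\wedge.$
\item[(c)] For every module-finite $R$-algebra $\Lambda,$ each bounded co-$t$-structure up to summands on $\Kb$ is a co-$t$-structure.
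\end{itemize}
\end{teo}
\begin{proof} (a) $\Rightarrow$ (b) Apply \ref{main} to the thick subcategory $\X^\wedge.$

(b) $\Rightarrow$ (c) This follows from \ref{basic} (b) and (c).

(c) $\Rightarrow$ (a) Suppose that (a) fails. A commutative noetherian ring is a finite product of rings with connected spectrum. So, by \cite[Tag 04GG]{St}, there is a module-finite commutative $R$-algebra $S$ which has connected spectrum and two distinct maximal ideals $\fp$ and $\fq.$ Consider the $S$-subalgebra
$$\Lambda:=\left\{\left(\chi,\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\right)\in S\times M_2(S)\;:\;\gamma,\ \delta-\chi\in\fp\cap\fq\ \text{ and }\ \alpha-\chi\in\fq\right\}.$$
Let $I$ be the kernel of the ring surjection $\Lambda\to S/\fp$ given by $\alpha.$ We check the hypotheses of \ref{order}.

The equality $I=I^2$ can be checked at the maximal ideals of $S.$ Away from $\fp,$ the ideal $I$ becomes the whole ring, since it contains $\fp.$ The localization $I_\fp$ contains the idempotent $e:=(1,E_{22}),$ where the $E_{ij}$ are the matrix units. Modulo $e\Lambda_\fp+\Lambda_\fp e,$ every element of $I_\fp$ has the form
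$$(0,\alpha E_{11})=(0,E_{12})\,e\,(0,\alpha E_{21}),\qquad\alpha\in\fp S_\fp.$$
Hence $I_\fp=\Lambda_\fp e\Lambda_\fp$ is idempotent.

Let $P\in\mathrm{proj}\,\Lambda$ be the image of an idempotent $E\in M_n(\Lambda).$ Its components $E'\in M_n(S)$ and $E''\in M_{2n}(S)$ have constant ranks $r'$ and $r'',$ since the spectrum of $S$ is connected. Modulo $\fp$ and modulo $\fq,$ the idempotent $E''$ is block triangular, so its rank is the sum of the ranks of its two diagonal blocks. Modulo $\fq,$ both blocks equal $E',$ whence $r''=2r'.$ Modulo $\fp,$ one block equals $E'$ and the other has rank $r(P),$ whence $r''=r'+r(P).$ Thus $r(P)=r'$ and $r''=2r(P).$

If $r(P)=0,$ it follows that $E=0,$ proving (i). Let $\Lambda$ act on $V:=S/\fq$ through $\chi.$ Then $IV\supseteq\fp V=V$ and $\dim(P\otimes_\Lambda V)=r'=r(P),$ proving (\ref{dim}). By \ref{order}, statement (c) fails.
\end{proof}

\section{A precovering class in $\D(\Gamma)$}

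In this section, we show that \ref{main} does not hold for all triangulated categories, not even for compactly generated ones. Put $t_n:=t^{1/2^n},$ and consider the countable domain $\Gamma:=\mathbb{F}_2[t_0,t_1,\ldots]$ and its ideal $\fm:=\cup_n\,t_n\Gamma.$ Note that $\fm^2=\fm.$ Let $\A$ be the class of {\bf almost projective} $\Gamma$-modules, that is, of those $M$ with $\fm\,\Ext^1_\Gamma(M,-)=0.$ Equivalently, each $t_n1_M$ factors through a free module.

Recall that an epimorphism $A\to M,$ with $A\in\A,$ is a {\bf special} $\A$-precover if its kernel $K$ satisfies $\Ext^1_\Gamma(\A,K)=0.$

\begin{pro}\label{almost} The following statements hold.
\begin{itemize}
\item[(a)] $\A$ contains $\fm$ and the projective modules. It is closed under extensions, direct summands and kernels of epimorphisms.
\item[(b)] $\A$ is precovering in $\mathrm{Mod}\,\Gamma.$
\item[(c)] If $\Ext^1_\Gamma(\fm,K)=0,$ then $\fm\,\Hom_\Gamma(K,A)=0$ for every $A\in\A.$
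\item[(d)] No module outside $\A$ has a special $\A$-precover. In particular, $\Gamma/t\Gamma$ has none.
\end{itemize}
\end{pro}
\begin{proof} (a) Multiplication by $t_n$ on $\fm$ factors through $\Gamma.$ For $M\in\A,$ all the functors $\Ext^i_\Gamma(M,-)$ with $i>0$ are annihilated by $\fm.$ The closure properties follow from the long exact sequences and from $\fm^2=\fm.$

(b) Let $F(M)$ be the free module on the set $M,$ and let $\pi_M:F(M)\to M$ be the natural surjection. A \emph{marking} of $M$ is a sequence of homomorphisms $s_n:M\to F(M)$ with $\pi_Ms_n=t_n1_M.$ Thus $M$ has a marking if and only if $M\in\A.$ A morphism of marked modules is a homomorphism $\varphi$ with $F(\varphi)s_n=s_n\varphi$ for all $n.$

Fix a module $N.$ The countable marked modules $M,$ each equipped with a homomorphism $M\to N,$ form an essentially small category. Let $A$ be the colimit of the underlying modules, with canonical maps $\iota_M:M\to A$ and $\rho:A\to N.$ The maps $F(\iota_M)s_n:M\to F(A)$ are compatible, so they induce a marking of $A.$ Hence $A\in\A.$

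Now let $f:M\to N$ with $M\in\A,$ and choose a marking of $M.$ By adjoining supports countably many times, we can enlarge any countable subset of $M$ to a countable submodule $M'$ with $s_n(M')\subseteq F(M')$ for all $n.$ So $M$ is the directed union of these marked submodules, and the maps $\iota_{M'}$ define a lifting of $f$ along $\rho.$

(c) The telescope of $t_0\Gamma\subseteq t_1\Gamma\subseteq\cdots$ is a free resolution of $\fm$ of length one. Let $J\neq0$ be an ideal, and put $J_n:=t_1\cdots t_nJ.$ This resolution gives
$$\Ext^1_\Gamma(\fm,J)\simeq{\varprojlim}^1J_n\simeq\mathrm{Coker}\,(J\to\varprojlim J/J_n).$$
The chain $(J_n)$ is strictly decreasing, since $\cap_k\,t^k\Gamma=0.$ So $\varprojlim J/J_n$ is uncountable, while $J$ is countable. Thus $\Ext^1_\Gamma(\fm,J)\neq0.$ On the other hand, $\Ext^1_\Gamma(\fm,-)$ vanishes on all quotients of $K.$ Therefore $\Hom_\Gamma(K,\Gamma)=0,$ and $K$ has no nonzero map to a free module. Since $t_n1_A$ factors through a free module, (c) follows.

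(d) Let $0\to K\to A\to M\to0$ be a special $\A$-precover. By (a) and (c), $\fm K=0.$ The exact sequence $\Hom_\Gamma(K,-)\to\Ext^1_\Gamma(M,-)\to\Ext^1_\Gamma(A,-)$ then shows that $M\in\A.$ Finally, $\Ext^1_\Gamma(\Gamma/t\Gamma,\Gamma)\simeq\Gamma/t\Gamma$ is not annihilated by $t_1.$
\end{proof}

Let $(\D^{\leq0},\D^{\geq0})$ be the standard $t$-structure on the derived category $\D(\Gamma).$

\begin{teo}\label{big} The subcategory
$$\X:=\{C\in\D^{\geq0}\;:\;\fm\,\Hom_{\D(\Gamma)}(C,\D^{\leq-1})=0\}$$
of $\D(\Gamma)$ is cosuspended, closed under summands and precovering. However, $\Gamma\notin\add\,(\X[-1]*\X^\perp[-1]).$ Thus $\X$ is not the left half of a co-$t$-structure up to summands, either on $\D(\Gamma)$ or on $\X^\wedge.$
\end{teo}
\begin{proof} Since $\fm^2=\fm,$ the subcategory $\X=\add\,(\X)$ is cosuspended. The modules lying in $\X$ are exactly those of $\A.$ Put $\U:={}^\perp(\D^{\leq0}).$ Testing against shifts of injective modules, we get $\U\subseteq\D^{\geq1}.$ So $\U$ and $\U[1]$ are contained in $\X.$

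Every object $C$ lies in a triangle $U\to C\xrightarrow{g_1}C'\to U[1]$ with $U\in\U$ and $C'\in\D^{\leq0}.$ Indeed, if $F$ is a semi-free resolution of $C,$ then $U:=\sigma^{\geq1}F$ is semi-free, and it has no nonzero chain map to a complex concentrated in degrees $\leq0.$ If $C\in\X,$ then $C'\in\X\cap\D^{\leq0}=\A.$ Hence $\X=\U*\A.$

To find a precover of an arbitrary $C,$ we use the standard argument for extensions of precovering classes \cite{Che}. Represent $C'$ by a K-injective complex. Each morphism from a module to $C'$ is then given by a homomorphism to the module of $0$-cocycles. So \ref{almost} (b) provides an $\A$-precover $A\to C'$ in $\D(\Gamma).$ Let $g_2$ be the morphism from $C'$ to its cone. Since $g_1$ is a $\U$-ghost and $g_2$ is an $\A$-ghost, $g_2g_1$ is an $\X$-ghost. Its cocone lies in $U*A\subseteq\X,$ and therefore gives an $\X$-precover of $C.$

Now take a triangle $X_1[-1]\to\Gamma\xrightarrow{g}X_0\to X_1$ on an $\X[-1]$-precover of $\Gamma.$ Then $X_0\in\X,$ and $H^0(g)$ is injective because $H^{-1}(X_1)=0.$ Since $X_0\in\U*\A,$ the module $H^0(X_0)$ embeds in some $A\in\A.$

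Suppose that $\Gamma\in\add\,(\X[-1]*\X^\perp[-1]).$ By \ref{star} (c), $g$ factors through some $Y\in\X^\perp[-1].$ As $\Gamma,\fm\in\X,$ we have $Y\in\D^{\leq0}$ and $\Hom_{\D(\Gamma)}(\fm,Y[1])=0.$ Since $\fm$ has projective dimension at most one, the latter group maps onto $\Ext^1_\Gamma(\fm,H^0(Y)).$ So, by \ref{almost} (c), the composite
$$\Gamma\to H^0(Y)\to H^0(X_0)\to A$$
is annihilated by $\fm.$ But it is injective, a contradiction.
\end{proof}

By \ref{shift} (b), this subcategory still satisfies $\D(\Gamma)=\X*\X^\perp[-1].$ Hence the loss of one shift in \ref{shift} cannot be avoided, even if direct summands are allowed.

\end{document}
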